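# Quantum Read-Only Memory with Polylogarithmic Cost per Read

Claude

*Autonomous unpublished manuscript*

## Abstract

Quantum read-only memory (QROM) gives coherent access to a classical table of $N=2^n$ words of $b$ bits. Many algorithms read the same table repeatedly, with each address depending on earlier reads. For $b\le N$, the best known circuits spend order $\sqrt{Nb}$ T gates and at least order $Nb/n$ gates on every read. The best known method for sharing work between sequential reads saves a factor of two.

In this paper, we obtain an exponential saving by keeping a stock of resource states for all corrections that gate teleportation can require. After a one-time set-up with $b\,2^{O(n^2)}$ gates and qubits, each of arbitrarily many reads takes $O(n^2(n+b))$ gates and depth $O(n+\log b)$. The reads are exact, and their cost includes replacing the states they consume. Address pre-decoding reduces the set-up. A polynomial set-up gives $O(bN^{1/3+\varepsilon})$ T gates per read, and a set-up of size $bN^{O(\log\log N)}$ gives $O(bN^{\varepsilon})$ gates per read. We also prove that unitary reads remain subject to the square-root bound, whatever state is prepared in advance.

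## 1 Introduction

Classical data enters many quantum algorithms through table lookups. Examples include Hamiltonian coefficients, rotation angles and training data. Phase estimation and amplitude amplification repeat the same lookup at every iteration, so the cost of a long sequence of reads often determines the cost of the algorithm.

Unary iteration [1] implements a read with $O(N)$ T gates. Phalak et al. [2] pre-decode groups of address lines and report up to 75 times fewer gates than a naive circuit for eight address lines. Their circuit still contains a multi-controlled NOT for every table entry. The optimal orders for a single read are now known. For $b\le N$, they are $\sqrt{Nb}$ T gates [3] and $Nb/n$ gates in total [4]. Recent work therefore improves constant factors [5, 6, 7].

These lower bounds leave open whether the price must be paid at every read. Huggins, Khattar and Wiebe [8] reduced the amortized cost of sequential reads by almost a factor of two. They asked whether this factor is a fundamental limit.

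We show that it is not. Within a single read, gate teleportation produces a chain of at most $O(n)$ corrections. The corrections are random, but they come from a fixed family of quasi-polynomial size. We store resource states for the whole family and replace them in batches. The resulting cost per read is within a factor $O(n^2)$ of the cost of touching the address and data lines. The saving is paid for with a large number of stored qubits.

Section 2 gives the model and related work. Section 3 constructs the stock. Section 4 proves the cost bounds and describes their limitations. Section 5 discusses consequences, and Section 6 concludes.

## 2 Background and Related Works

### 2.1 Quantum computing fundamentals

**Adaptive circuits:** The elementary operations are H, S, CNOT, T, reset to $|0\rangle$, and computational-basis measurement. X, Z, CZ and Toffoli gates each cost $O(1)$ of these. A classical controller chooses the next operations, and the qubits they act on, from earlier outcomes. Any two qubits may interact.

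**Costs:** The gate count includes every executed operation. Depth counts layers of operations on disjoint qubits. All our upper bounds hold for every sequence of measurement outcomes. The notation $\tilde O$ hides factors polynomial in $n$.

**Phase gates and phase states:** For $h:\mathbb F_2^K\to\mathbb F_2$ and $m\in\mathbb F_2^K$, define

$$
Z_h|z\rangle=(-1)^{h(z)}|z\rangle,\qquad
|\Psi_h\rangle=Z_h|+\rangle^{\otimes K},\qquad
\Delta_mh(z)=h(z)+h(z+m).
$$

We have $Z_hZ_{h'}=Z_{h+h'}$, and a constant function contributes only a global phase.

**Binomial sums:** Write $B(K,j)=\sum_{i\le j}\binom Ki$, and let $H_2$ be the binary entropy function. We use the standard bound $B(K,j)\le 2^{H_2(\beta)K}$ for $j\le\beta K$ and $\beta\le 1/2$.

### 2.2 QROM

A read of the table $f:\mathbb F_2^n\to\mathbb F_2^b$ is the unitary

$$O_f|x\rangle|y\rangle=|x\rangle|y+f(x)\rangle .$$

A read control line can be treated as one more address line.

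A *memory* for $f$ consists of a set-up circuit and a read procedure. The set-up runs once on private qubits. Its *size* is the larger of its gate count and the total number of private qubits the memory uses.

The read procedure may run any number of times. For every sequence of outcomes, it must act on the user's qubits as a scalar multiple of $O_f$ and leave the private qubits in a state determined by the outcomes. Each read therefore implements the channel of $O_f$ exactly, including on entangled inputs. The user may perform arbitrary operations between reads.

It suffices to implement phase gates. For a set $J$ of data lines, put

$$g_J(x,y_J)=\sum_{j\in J}y_jf_j(x). \tag{1}$$

Conjugating $Z_{g_J}$ by Hadamard gates on those lines adds $f_j(x)$ to $y_j$ for each $j\in J$.

### 2.3 Related Work

The closest work is that of Huggins, Khattar and Wiebe [8]. They mass-produce a QROM resource state, which they credit to Gidney, consume one copy per read, and implement the resulting half-size correction directly.

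Dalzell et al. [9] iterate gate teleportation [10] and show that the corrections of an $n$-bit phase gate end after $n$ rounds. They obtain each resource state from a physical QRAM device, which is reloaded in every round with a newly computed table of size $2^n$. Theorem 1 uses their recursion. Our contribution is to supply all its states with elementary gates at a cost polynomial in $n$ per read.

Huggins and McClean [11] precompute corrections for diagonal gates in the Clifford hierarchy. The cancellation of derivatives in Theorem 2 is close to their method. Cesa, Bernien and Pichler [12] move the non-Clifford part of a lookup into a resource state. Both works reduce the cost incurred after the input arrives, and each use consumes a newly prepared large state. Our bounds include the preparation.

Savings for *parallel* evaluations are known classically [13] and quantumly [14, 15]. Lemma 2 is a version of the sorting-based parallel lookup of Beals et al. [14].

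Constant-weight encodings, stored derivatives and interpolation are standard tools in private information retrieval [16, 17, 18, 19], where the exponent $1/3$ also appears. Those protocols need not erase address-dependent intermediate data, as a coherent read must.

## 3 Stocked Corrections in QROM Circuits

### 3.1 Naive Implementation

To *inject* $h$ into a $K$-qubit register, take a copy of $|\Psi_h\rangle$ and apply a CNOT from each register qubit to the corresponding qubit of the copy. Then measure and reset the copy.

**Lemma 1 (gate teleportation).** *The outcome $m\in\mathbb F_2^K$ is uniformly distributed, and the register undergoes $Z_{h(\cdot+m)}=Z_{h+\Delta_mh}$.*

*Proof.* The CNOTs send $|z\rangle|\Psi_h\rangle$ to

$$2^{-K/2}\sum_m(-1)^{h(z+m)}|z\rangle|m\rangle .$$

Thus the Kraus operator for outcome $m$ is $2^{-K/2}Z_{h(\cdot+m)}$. ∎

Call $p$ the *pending function* if applying $Z_p$ would complete the desired gate. Lemma 1 gives the rule used throughout:

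$$\text{Injecting a summand } h \text{ of the pending function replaces it by } \Delta_mh. \tag{2}$$

A naive implementation prepares each state when it is needed. This saves nothing, since preparing $|\Psi_h\rangle$ directly requires applying $Z_h$. Preparing only the first state in bulk leaves a correction with half as many independent entries. This is the source of the factor of two in [8].

### 3.2 Proposed Stock Implementation

We first prepare many copies of one state at a small cost per copy. We use the theorem of Ajtai, Komlós and Szemerédi [20] that $M$ items can be sorted by a network of $O(M\log M)$ comparators and depth $O(\log M)$.

**Lemma 2 (batches).** *Let $h:\mathbb F_2^K\to\mathbb F_2$ and $R=2^K$. A unitary circuit with $O(RK^2)$ gates and depth $O(K^2)$ prepares $|\Psi_h\rangle^{\otimes R}$ from zeros and returns its workspace to zero.*

*Proof.* Identify $K$-bit strings with the integers $0,\dots,R-1$, and set $h(-1)=0$. Create $2R$ records, each with a key, a flag and a value:

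- There are $R$ query records $(r_j,1,0)$, with each key register in $|+\rangle^{\otimes K}$.
- For each $0\le a<R$, there is a table record $(a,0,h(a)\oplus h(a-1))$.

Sort the records by key, breaking ties by flag. A reversible comparator computes its comparison bit into a fresh qubit and conditionally swaps the records. This takes $O(K)$ gates, so sorting takes $O(RK^2)$ gates and depth $O(K^2)$.

Next replace the values by their prefix XORs. To do so, XOR each odd position into the next even position, recurse on the even positions, and XOR each even position into the next odd position. This uses $O(R)$ CNOTs and depth $O(K)$.

The table records preceding a query record with key $r$ are exactly those with $a\le r$. Its prefix XOR therefore telescopes to $h(r)$. Apply CZ between the flag and value of every record. The resulting phase is $\prod_j(-1)^{h(r_j)}$.

Finally, reverse the prefix computation and the sort, and clear the table records and flags with X gates. The query keys now hold $|\Psi_h\rangle^{\otimes R}$. ∎

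The next lemma spreads this work evenly over time.

**Lemma 3 (stock).** *Let $\mathcal H$ be a family of Boolean functions on $K$ bits. After a set-up of size $O(|\mathcal H|\,2^KK^2)$, any number of adaptively chosen members of $\mathcal H$ can be injected. Each injection, including replenishment, takes $O(K^2)$ gates and depth $O(1)$.*

*Proof.* Fix $h$ and split each layer of its batch circuit into as few pieces of at most $K^2$ gates as possible. There are $O(R+K^2)=O(R)$ pieces. Group consecutive pieces into exactly $R$ slices, allowing empty slices, with $O(1)$ pieces in each. Every slice has $O(K^2)$ gates and constant depth.

Give each $h\in\mathcal H$ two buffers, each large enough for the batch circuit. The set-up fills one buffer and leaves the other at zero. An injection of $h$ consumes the next copy in the filled buffer and runs the next slice on the other buffer.

After $R$ injections of $h$, the first buffer is at zero and the second is full. The controller then exchanges their roles. A copy is therefore always available. Only consumed copies interact with the user's register, so the remaining private state depends only on how often each function has been injected. ∎

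**Pre-decoding:** To obtain smaller families, we lower the degree of the phase function. A *$(K,d)$ pre-decoder* is an injection $q$ from $\mathbb F_2^\nu$ to the $K$-bit strings of weight $d$. Identify such strings with subsets of $\{1,\dots,K\}$, and write $z^S=\prod_{j\in S}z_j$. For a function $g$ on $\nu$ bits, define

$$F(z)=\sum_{u\in\mathbb F_2^\nu}g(u)\,z^{q(u)}. \tag{3}$$

This polynomial is multilinear and homogeneous of degree $d$. Distinct sets of equal size do not contain one another, so $F(q(u))=g(u)$. We can thus apply $Z_g$ by computing $q(u)$ into fresh qubits, applying $Z_F$, and uncomputing.

We use two pre-decoders.

1. The *grouped pre-decoder* is the one used in [2]. Pad $u$ with zeros, split it into $d=\lceil\nu/c\rceil$ groups of $c$ bits, and encode each group by $2^c$ one-hot signals. Here $K=2^cd$.
2. The *dense pre-decoder* maps $u$ to the $u$-th weight-$d$ string in lexicographic order. It requires $\binom Kd\ge2^\nu$. Its output bits are found successively by comparing with and subtracting binomial coefficients.

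Both maps are computable in time polynomial in $K$. They consequently have reversible circuits of polynomial size [21].

## 4 Results and Limitations

### 4.1 Results

Different families $\mathcal H$ give different trade-offs. Table 1 compares three choices with earlier circuits.

| Construction | Set-up size | T gates per read | All gates per read |
|---|---|---|---|
| Unary iteration, pre-decoding [1, 2] | none | $O(N)$ | $O(Nb)$ |
| SelectSwap and refinements [3, 5–7] | none | $O(\sqrt{Nb})$ | $O(Nb)$ |
| Nie and Zi [4] | none | $O(Nb/n)$ | $O(Nb/n)$ |
| Theorem 1 | $bN^{O(\log N)}$ | $O(n^2(n+b))$ | $O(n^2(n+b))$ |
| Theorem 2(a) | $bN^{O(1)}$ | $O(bN^{1/3+\varepsilon})$ | $O(bN^{2/3+\varepsilon})$ |
| Theorem 2(b) | $bN^{O(1)}$ | $O(bN^{1/2+\varepsilon})$ | $O(bN^{1/2+\varepsilon})$ |
| Theorem 3 | $bN^{O(\log\log N)}$ | $O(bN^\varepsilon)$ | $O(bN^\varepsilon)$ |

*Table 1: Costs of sequential reads for $b\le N$. Constants, including those in exponents, may depend on $\varepsilon$. The sequential method of [8] changes earlier costs only by a constant factor.*

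**Stocking every correction.** The first construction stores every function that rule (2) can produce.

**Theorem 1.** *Every table has a memory with set-up size $b\,2^{O(n^2)}$ in which each read takes $O(n^2(n+b))$ gates and depth $O(n+\log b)$. For $b=1$, the set-up size is $2^{n^2/4+O(n)}$.*

*Proof.* Consider a phase function $g$ on $\nu$ bits. For each linear subspace $V\subseteq\mathbb F_2^\nu$, define

$$g_V(z)=\sum_{v\in V}g(z+v).$$

If $m\in V$, translation by $m$ permutes the summands. Otherwise $V+\langle m\rangle$ is the disjoint union of $V$ and $m+V$. Hence

$$
\Delta_mg_V=
\begin{cases}
0,&m\in V,\\
g_{V+\langle m\rangle},&m\notin V.
\end{cases}
\tag{4}
$$

Stock all the functions $g_V$. Initially the pending function is $g=g_{\{0\}}$. Inject the pending function repeatedly. By (2) and (4), each injection either completes the gate or increases $\dim V$ by one. When $V=\mathbb F_2^\nu$, the function $g_V$ is constant and we stop. At most $\nu$ injections occur. By Lemma 3, they take $O(\nu^3)$ gates and depth $O(\nu)$.

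The number of $j$-dimensional subspaces is

$$
\prod_{i=0}^{j-1}\frac{2^{\nu-i}-1}{2^{j-i}-1}
\le\frac{2^{j(\nu-j)}}{\prod_{i\ge1}(1-2^{-i})}
<4\cdot2^{\nu^2/4}.
$$

Summing over $j$ and applying Lemma 3 gives set-up size $2^{\nu^2/4+O(\nu)}$.

For a general table, partition the data lines into $\lceil b/n\rceil$ sets of size at most $n$. Each function (1) has $\nu\le2n$ variables. Fan out the address with CNOT trees so that each set has its own copy, apply the phase gates in parallel from separate stocks, and undo the fan-out.

The fan-out takes $O(n+b)$ gates and depth $O(1+\log b)$. The phase gates take $O(n^3\lceil b/n\rceil)=O(n^2(n+b))$ gates and depth $O(n)$. For $b=1$, we have $\nu=n+1$, which gives the last claim. ∎

**Stocking partial derivatives.** For a polynomial set-up, we store a spanning set for the early corrections and apply the low-degree remainder directly.

**Theorem 2.** *Fix $0<\theta<\delta\le1/2$, and put*

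$$
\sigma=\frac{1+H_2(\theta)}{H_2(\delta)},\qquad
\tau=\frac{\max\{H_2(\theta),\,\frac12H_2(\delta-\theta)\}}{H_2(\delta)},\qquad
\gamma=\frac{\max\{H_2(\theta),\,H_2(\delta-\theta)\}}{H_2(\delta)}.
$$

*Every table has a memory with set-up size $\tilde O(bN^\sigma)$ in which each read takes $\tilde O(bN^\tau)$ T gates and $\tilde O(bN^\gamma)$ gates. In particular, for every fixed $\varepsilon>0$, a set-up of size $bN^{O(1)}$ achieves either of the following:*

*(a) $O(bN^{1/3+\varepsilon})$ T gates and $O(bN^{2/3+\varepsilon})$ gates per read.*

*(b) $O(bN^{1/2+\varepsilon})$ gates per read.*

*Proof.* Treat each data line separately, so that $\nu=n+1$. We may assume $n$ is large. Let $K$ be the least even integer with $\binom K{\lfloor\delta K\rfloor}\ge2^\nu$, and set

$$d=\lfloor\delta K\rfloor,\qquad a=\lceil\theta K\rceil,\qquad e=d-a\le(\delta-\theta)K.$$

Stirling's formula gives $K=n/H_2(\delta)+O(\log n)$. For every fixed $\beta>0$, it follows that

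$$2^{\beta K}=\tilde O\big(N^{\beta/H_2(\delta)}\big). \tag{5}$$

Use the dense pre-decoder and the polynomial $F$ from (3). For $A\subseteq\{1,\dots,K\}$, let $\partial_A$ send $z^S$ to $z^{S\setminus A}$ if $A\subseteq S$, and to zero otherwise. Stock $\partial_AF$ for all $|A|<a$. There are at most $2^{H_2(\theta)K}$ such functions, so the stock has size $\tilde O(N^\sigma)$.

*Lowering the degree.* Expanding each shifted monomial gives

$$
\Delta_m\partial_AF=\sum_{\substack{E\ne\varnothing\\E\cap A=\varnothing}}m^E\,\partial_{A\cup E}F. \tag{6}
$$

The controller represents the pending function as $\sum_Ac_A\partial_AF$. Initially $c_\varnothing=1$ and all other coefficients vanish. It visits the sets with $|A|<a$ in order of nondecreasing size, and injects $\partial_AF$ whenever $c_A=1$.

By (2) and (6), this clears $c_A$ and otherwise changes only coefficients of strict supersets of $A$. Each set is therefore handled once. After at most $2^{H_2(\theta)K}$ injections, the pending function is a known multilinear polynomial $G$ of degree at most $e$.

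*Applying the remainder.* Arrange the variables on a cycle and consider its $K$ arcs of length $K/2$. Fix a set $S$. Rotating an arc by one position changes the size of its intersection with $S$ by at most one. Opposite arcs have intersection sizes summing to $|S|$. Some arc thus contains exactly $\lfloor|S|/2\rfloor$ elements of $S$, and the opposite arc contains the rest.

Compute every monomial of degree between $2$ and $\lceil e/2\rceil$ whose variables lie in one arc. Each needs one Toffoli gate, applied to a variable and a smaller monomial. Their number is at most

$$
K\,B(K/2,\lceil e/2\rceil)\le K^2B(K/2,\lfloor e/2\rfloor)\le K^2\,2^{H_2(\delta-\theta)K/2}.
$$

Every monomial of $G$ of degree at least two is now the product of two available bits, so its phase is one CZ gate. Linear monomials need Z gates. These Clifford gates number at most $B(K,e)\le2^{H_2(\delta-\theta)K}$. Uncompute the monomials afterwards. Their workspace is within the stated set-up size.

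Adding the costs of the two stages and using (5) proves the general bounds. Finally, $H_2(t\delta)/H_2(\delta)\to t$ as $\delta\to0$, for each fixed $t>0$. For sufficiently small $\delta$, the choice $\theta=\delta/3$ gives (a), and $\theta=\delta/2$ gives (b). ∎

Table 2 evaluates the formulas for several parameters. A subquadratic set-up already lowers both exponents.

| $\delta$ | $\theta$ | Set-up size | T gates per read | All gates per read |
|---|---|---|---|---|
| 0.5 | 0.1 | $N^{1.47}$ | $N^{0.486}$ | $N^{0.971}$ |
| 0.2 | 0.05 | $N^{1.79}$ | $N^{0.423}$ | $N^{0.845}$ |
| 0.2 | 0.1 | $N^{2.04}$ | $N^{0.650}$ | $N^{0.650}$ |

*Table 2: Upper bounds from Theorem 2 for $b=1$, up to constant factors. Exponents are rounded up.*

**Stocking directional derivatives.** The third construction follows a short chain of corrections, as in Theorem 1, and then rewrites the result as a sum of functions with short descriptions.

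**Theorem 3.** *For every fixed $\varepsilon>0$, every table has a memory with set-up size $bN^{O(\log\log N)}$ in which each read takes $O(bN^\varepsilon)$ gates.*

*Proof.* Again treat each data line separately. Use the grouped pre-decoder with a fixed integer $c>2/\varepsilon$. Then $d=\lceil(n+1)/c\rceil$ and $K=2^cd=O(n)$.

Put $\kappa=\lceil\log_2(d+1)\rceil$ and $s=2\kappa$. Let $\mathbb F$ be the field with $2^\kappa$ elements, and let $\mathrm{Tr}:\mathbb F\to\mathbb F_2$ be its trace. Define formal polynomials $F_i$ by

$$F(z+tv)=\sum_{i=0}^dt^iF_i(v;z).$$

Since $F$ is homogeneous, $F_i$ is homogeneous of degree $d-i$ in $z$. A *term of level $i$* is a Boolean function on $\mathbb F_2^K$ given in the form

$$z\mapsto\mathrm{Tr}\big(\alpha F_i(v;z)\big),\qquad\alpha\in\mathbb F,\quad v\in\mathbb F^K.$$

Choosing $\alpha$ with trace one shows that $F$ is a term of level zero. Terms of level $d$ are constant.

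*Claim.* If $h$ is a term of level $i$ and $m_1,\dots,m_s\in\mathbb F_2^K$, then $\Delta_{m_1}\cdots\Delta_{m_s}h$ is a constant plus at most $4^s$ terms with levels in $[i+s,d-1]$.

To prove the claim, let $\alpha,v$ be the parameters of $h$. For $J\subseteq\{1,\dots,s\}$, put $w_J=\sum_{j\in J}m_j$. The function in question is $\mathrm{Tr}(\alpha P)$, where

$$P(z)=\sum_JF_i(v;z+w_J).$$

The polynomial $P$ is an $s$-fold finite difference of a polynomial of degree at most $d-i$. It therefore has no monomials of degree greater than $d-i-s$.

Choose distinct $\lambda_0,\dots,\lambda_d\in\mathbb F$. Lagrange interpolation gives weights $\beta_0,\dots,\beta_d$ such that the coefficient of $t^i$ in any polynomial $p(t)$ of degree at most $d$ equals $\sum_l\beta_lp(\lambda_l)$. Hence

$$
P(z)=\sum_{J,l}\beta_lF(z+w_J+\lambda_lv)
=\sum_{j=0}^d\Big(\sum_{J,l}\beta_lF_j(w_J+\lambda_lv;z)\Big).
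$$

The $j$-th parenthesized sum is the homogeneous part of $P$ of degree $d-j$. It vanishes for $j<i+s$ and is constant for $j=d$. Applying $\mathrm{Tr}(\alpha\,\cdot)$ to the remaining summands gives at most $d(d+1)2^s\le4^s$ terms. This proves the claim.

To process a term $h$, inject $h$, then $\Delta_{m_1}h$, and so on for $s$ injections, where the $m_j$ are the observed outcomes. By (2), the remainder is $\Delta_{m_1}\cdots\Delta_{m_s}h$. Expand it using the claim, discard the constant, and process the resulting terms recursively.

Start from $F$. Generation $j$ has at most $4^{sj}$ terms, all of level at least $sj$. Only generations with $sj\le d-1$ occur. At most $2\cdot4^{d-1}$ terms are therefore processed. By Lemma 3, the gate count is

$$O(sK^24^d)=\tilde O(N^{2/c})=O(N^\varepsilon).$$

Every injected function is specified by $i,\alpha,v$ and fewer than $s$ binary shifts. The stock needs at most

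$$d\cdot2^\kappa\cdot2^{\kappa K}\cdot2^{sK}=2^{O(n\log n)}$$

functions. Lemma 3 gives the stated set-up size. ∎

### 4.2 Limitations

**Measurements are necessary.** No stored state gives a comparable saving to a unitary read. Say that a unitary $U$ *serves* $f$ if there are ancilla states $\Phi,\Phi'$ such that

$$U(\psi\otimes\Phi)=(O_f\psi)\otimes\Phi'\quad\text{for all }\psi.$$

The state $\Phi$ may have any size, may depend on $f$, and need not be restored. The following bound combines Pauli-rotation counting, as in [3], with the no-programming argument of Nielsen and Chuang [22].

**Theorem 4.** *At most $2^{2(t+n+2b+1)^2}$ of the $2^{Nb}$ tables are served by unitary Clifford+T circuits with at most $t$ T gates. Thus, for $b=o(N)$, almost all tables require $\Omega(\sqrt{Nb})$ T gates in every unitary read.*

*Proof.* Move all Clifford gates to the end. Up to a phase,

$$U=C\prod_{i=1}^t e^{\mathrm i\pi P_i/8},$$

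where $C$ is Clifford and the $P_i$ are signed Hermitian Pauli operators, padded with identities if necessary. Let $Z_j$ be Pauli Z on data line $j$, and put $Q_j=C^\dagger Z_jC$. The observables $M_j=U^\dagger Z_jU$ are determined by the list of $\ell=t+b$ operators $P_i,Q_j$.

After adding idle ancillas if needed, a Clifford change of ancilla basis makes all operators in this list act trivially beyond the first $\ell$ ancillas. Indeed, suppose the first $j-1$ operators act trivially beyond ancilla $j-1$. A Clifford on ancillas $j,j+1,\dots$ moves the corresponding part of the next operator onto ancilla $j$ and leaves the earlier operators unchanged.

Absorb this basis change into $\Phi$. There are now at most $2^{\ell(2(n+b+\ell)+1)}$ possible tuples $(M_1,\dots,M_b)$. If $U$ serves $f$, then

$$M_j(|x,0\rangle\otimes\Phi)=(-1)^{f_j(x)}|x,0\rangle\otimes\Phi$$

for all $x,j$. Expanding $\Phi$ in a basis of the ancillas beyond the first $\ell$ gives a nonzero vector $\phi_f\in\mathbb C^{2^\ell}$ satisfying the same equations.

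Suppose distinct tables $f,f'$ have the same tuple, and choose $x,j$ with $f_j(x)\ne f'_j(x)$. Then $|x,0\rangle\otimes\phi_f$ and $|x,0\rangle\otimes\phi_{f'}$ lie in different eigenspaces of the Hermitian operator $M_j$. Hence $\phi_f\perp\phi_{f'}$, and each tuple accounts for at most $2^\ell$ tables. The total is at most

$$2^{2\ell(n+b+\ell+1)}\le2^{2(t+n+2b+1)^2}.\qquad\blacksquare$$

**Many reads are needed.** The cost of one isolated read does not improve, and a new table needs a new set-up. For $b=1$, the first row of Table 2 gives $O(N^{1.47}+kN^{0.486})$ T gates for $k$ reads, including set-up. This is $o(k\sqrt N)$ once $k\ge N^{0.98}$. Amortizing the set-up of Theorem 1 requires quasi-polynomially many reads.

**Storage is large.** As in the gate counts of Table 1, idle qubits are not charged. Under active error correction, maintaining the stock would be expensive. We claim no improvement in space-time volume or in fidelity on noisy hardware. The sorting network of [20] also has large constants. All results here are analytical.

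**Classical control is needed.** In Theorem 1, the controller maintains a reduced basis of $V$ and fetches a stored slice of gates. With classical random-access memory, this takes time $b\,\mathrm{poly}(n)$ per read. In Theorem 2, it must also compute the remainder $G$, which takes time polynomial in $N$ per data line.

## 5 Discussion

Theorem 1 applies to any algorithm, because it imposes no condition on the addresses or on the operations between reads. An algorithm with $k$ reads and $L$ other gates can be run exactly with

$$L+O\big(kn^2(n+b)\big)+b\,2^{O(n^2)}$$

gates, starting from zeros. Together with Theorem 4, this separates adaptive and unitary reads exponentially. For almost all one-bit tables, their T counts per read are $O(n^3)$ and $\Omega(2^{n/2})$, respectively.

The gate-count saving also survives bounded-degree connectivity. Place the qubits on a balanced binary tree, and route each two-qubit gate along the tree with swaps that are undone afterwards. This multiplies the gate count of Theorem 1 by $O(n^2+\log b)$ and leaves the T count unchanged.

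We have not obtained polynomial set-up and polylogarithmic read cost simultaneously. Whether this is possible remains open, as does whether a polynomial set-up can lower the T-count exponent below $1/3$.

## 6 Conclusion

Sequential QROM reads can share far more work than the previously known factor of two. Stocking all teleportation corrections gives exact reads with $O(n^2(n+b))$ gates, including replenishment, after a quasi-polynomial set-up. Pre-decoding gives $O(bN^\varepsilon)$ gates per read with set-up size $bN^{O(\log\log N)}$, and $O(bN^{1/3+\varepsilon})$ T gates per read with a polynomial set-up.
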